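\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\hd}{\operatorname{h}}
\newcommand{\tl}{\operatorname{t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}
\title[The vacuum geometry of dimer algebras on hyperbolic surfaces]{On the vacuum geometry of dimer algebras\\ on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nondegenerate cancellative dimer quivers on a closed surface of genus at least two, up to mutation. The role of the lattice polygon is played by a finite collection of oriented closed geodesics, and we determine exactly which collections occur. We show that two such quivers have the same cycle algebras if and only if they are related by mutations. Furthermore, every nondegenerate dimer quiver contracts to a cancellative one with the same cycle algebras, and the latter is unique up to mutation.
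\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 2$ with a fixed hyperbolic metric. On a torus, the theory of nondegenerate dimer algebras rests on three theorems. Every such algebra contracts to a cancellative one with the same toric geometry \cite{BIU,B1}. Cancellative dimer quivers with the same lattice polygon are related by mutations \cite{GK} (see also \cite{GG}). Finally, every lattice polygon occurs \cite{Gu,IU}. We prove all three on $\Sigma$.

The polygon, that is, its multiset of primitive edge vectors, is replaced by a \textit{multicurve} $\Gamma$: a finite multiset of oriented primitive closed geodesics. A \textit{level function} for $\Gamma$ is a locally constant function $w:\Sigma\setminus\Gamma\to\mathbb{Z}$ that increases by $1$ across each member of $\Gamma$, from its right to its left. For an oriented closed geodesic $\gamma$, let $\Theta_\Gamma(\gamma)$ be the sum, over the transverse crossings of $\gamma$ with members of $\Gamma$, of the angle in $(0,\pi)$ between the two oriented tangents. We call $\Gamma$ \textit{positive} if there are a level function $w$ and a continuous $1$-form $\eta$ on $\Sigma$ such that
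\begin{equation}\label{positive}
d\eta=-w\,dA \qquad\text{and}\qquad \Theta_\Gamma(\gamma)+\int_\gamma\eta>0\ \text{ for all }\gamma.
\end{equation}
Here $dA$ is the area form, and $d\eta$ is taken in the sense of distributions.

The toric geometry is replaced by the sequence of cycle algebras $S_1,S_2,\ldots$, where $S_N$ is generated by the traces of cycles on representations of dimension $N$ at each vertex. We call this sequence the \textit{vacuum geometry} (Definition \ref{cycle def}). The main result is as follows.

\begin{Theorem}\label{main} \textup{(Theorems \ref{classification}, \ref{contraction}, \ref{which}, \ref{torelli}.)}
\begin{enumerate}
\item Every nondegenerate dimer quiver on $\Sigma$ admits a cyclic contraction to a nondegenerate cancellative dimer quiver, which is unique up to mutation.
\item For two nondegenerate cancellative dimer quivers on $\Sigma$, the following are equivalent: they have the same vacuum geometry; their zigzag paths represent the same multicurve; they are mutation equivalent.
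\item The multicurves that occur in \textup{(2)} are precisely the positive ones. Moreover, $S_N$ is generated by the unit cycle $\sigma$ and the elements $\sigma^{\ell(\gamma)}\tr_\gamma$, where
$$2\pi\,\ell(\gamma)=\Theta_\Gamma(\gamma)+\int_\gamma\eta$$
for a suitable primitive $\eta$ of $-w\,dA$.
\item More generally, every filling multicurve with a level function comes from a consistent dimer quiver, which is unique up to mutation.
\end{enumerate}
\end{Theorem}

In particular, nondegenerate cancellative dimer algebras with the same vacuum geometry are derived equivalent (Corollary \ref{derived}).

In the language of brane tilings, (2) says that toric duality is Seiberg duality, as was proposed for the torus in \cite{BP,FHHU}, and (3) solves the inverse problem. Statement (1) concerns unstable tilings. On a torus, Beil used cyclic contractions to show that the center of an unstable tiling is depicted by the center of a stable one \cite{B2}, and he pointed to higher genus as the next case.

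Some of the theory was already available there. Cancellativity can be read off from the zigzag paths \cite{Bo} and implies the Calabi-Yau property \cite{D}, and small examples have been enumerated \cite{CHS}. Baur and Beil described the central geometry of a special class of ghor algebras, which depends on the first homology of $\Sigma$ \cite{BB}. However, the center of a cancellative dimer algebra on $\Sigma$ is only $\mathbb{C}[\sigma]$, and homology forgets most of the fundamental group. This leaves the question:
\begin{center}
\textit{What is the toric diagram of a brane tiling on a hyperbolic surface?}
\end{center}
Theorem \ref{main} answers it. To our knowledge, none of its parts was previously known for $g\geq2$.

The closest earlier result in higher genus is Schrijver's uniqueness theorem for kernels \cite{S}, which is an analogue of (1) and (2) for undirected graphs. For discs, existence and uniqueness are due to Postnikov \cite{P} and Thurston \cite{T}.

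Our main tool is Proposition \ref{flatten}, which compresses a homotopy of curves into a sequence of mutations, one level at a time. The local operation it uses is the passage between adjacent sections of a zonotopal tiling \cite{Ga,BW}, and the view of a mutation as a Legendrian isotopy comes from \cite{STWZ}. We also borrow the use of curve shortening to control tangencies from \cite{A2}, the perfect matchings at infinity from \cite{Br,BKM}, the view of a dimer quiver as a directed metric surface from \cite{C}, and the recovery of cross-ratios from lengths from \cite{O}.

\section{Preliminary definitions}

We work over $\mathbb{C}$. Write $\Sigma=\HH/\Pi$. The attracting and repelling fixed points of $1\neq\gamma\in\Pi$ are denoted $\gamma^+,\gamma^-\in\partial\HH$, and we identify nontrivial conjugacy classes with oriented closed geodesics. We will use that two elements of $\Pi$ with a common fixed point lie in a common cyclic subgroup, and that the pairs $(\gamma^+,\gamma^-)$ are dense in $\partial\HH\times\partial\HH$. Paths are composed from right to left. A \textit{walk} may also traverse arrows backwards, and such arrows are counted with a minus sign.

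\subsection{Dimer algebras, cycle algebras, mutations, and contractions}

\begin{Definition} \

$\bullet$ A \textit{dimer quiver} is a finite quiver $Q$ embedded in $\Sigma$ whose faces are discs, each bounded by an oriented cycle of length at least $2$, called a \textit{unit cycle}. Its \textit{dual graph} is bipartite, with a node for each face and an edge for each arrow. The lift of $Q$ to $\HH$ is denoted $Q^+$.

$\bullet$ The \textit{dimer algebra} $A$ is the quotient of $\mathbb{C}Q$ by the relations $p=q$, whenever $pa$ and $qa$ are unit cycles for an arrow $a$. We call $Q$ \textit{cancellative} if each of $ap=aq\neq0$ and $pa=qa\neq 0$ implies $p=q$ in $A$, for paths $p,q$ and an arrow $a$.

$\bullet$ A \textit{perfect matching} is a set $D$ of arrows that meets every unit cycle exactly once. We write $n_D(p)$ for the number of arrows of a walk $p$ that lie in $D$. We call $Q$ \textit{nondegenerate} if its perfect matchings cover $Q_1$.

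$\bullet$ A \textit{weighting} is a map $r:Q_1\to\mathbb{R}$ that gives each unit cycle total weight $1$. For $\gamma\neq1$, set
$$\ell_r(\gamma):=\inf\{r(p)\ |\ p\text{ is a cycle of $Q$ freely homotopic to }\gamma\}.$$
\end{Definition}

Two weightings differ by a $1$-cocycle, so their functions $\ell_r$ differ by a homomorphism $\Pi\to\mathbb{R}$. A closed walk in $Q^+$ is, as a chain, an integer combination of unit cycles. Hence, for walks $p,q$ in $Q^+$ with the same endpoints and any perfect matching $D$ of $Q^+$,
\begin{equation}\label{integer}
r(p)-r(q)=n_D(p)-n_D(q)\in\mathbb{Z}.
\end{equation}
The same holds within any disc made of faces. We may therefore define
$$b_D(x,y):=r(p)-n_D(p),\qquad p\text{ any walk from $x$ to $y$}.$$
Every path from $x$ to $y$ has weight at least $b_D(x,y)$. In particular, a path that avoids a perfect matching is \textit{shortest}, meaning of least weight among paths with its endpoints. This notion does not depend on $r$.

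\begin{Lemma}\label{weights} \
\begin{enumerate}
\item $Q$ is nondegenerate if and only if it has a weighting that is positive on all arrows, if and only if it has a weighting that is positive on all nontrivial cycles.
\item Suppose $Q$ is nondegenerate and $\gamma\neq1$. Then $\ell_r(\gamma)$ is attained by a cycle, and every subpath of a bi-infinite lift of this cycle is shortest.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first equivalence is the Birkhoff-von Neumann theorem. Suppose $r$ is positive on cycles. Then so is $r-\epsilon$ for small $\epsilon>0$, since there are finitely many simple cycles. Let $u(i)$ be the least $(r-\epsilon)$-weight of a path from a fixed vertex to $i$. The weighting $r(a)+u(\tl(a))-u(\hd(a))$ is then at least $\epsilon$ on each arrow.

(2) We may take $r>0$, so the infimum is attained. A cycle of class $\gamma^k$, $k\geq1$, lifts to the annulus $\HH/\langle\gamma\rangle$. There it decomposes into simple cycles, each of winding number $0$ or $\pm1$, and at least $k$ of these have winding number $1$. Thus $\ell_r(\gamma^k)=k\ell_r(\gamma)$. Shortening a subpath of the lift would contradict this for large $k$.
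\end{proof}

\begin{Definition}\label{cycle def}
Let $\mathcal{O}_N$ be the ring of functions on $\operatorname{Hom}(\Pi,\operatorname{GL}_N)$ generated by the traces $\tr_\gamma$. Let $Q$ be nondegenerate, and let $r$ be an integer weighting, such as $n_D$. The \textit{rank $N$ cycle algebra} is
$$S_N:=\mathbb{C}\big[\sigma^{r(p)}\tr_{p}\ |\ p\text{ a cycle of }Q\big]\subset\mathcal{O}_N[\sigma^{\pm1}].$$
Two quivers have \textit{the same vacuum geometry} if they have integer weightings for which these subalgebras agree for every $N$.
\end{Definition}

By \cite{LP}, $S_N$ is the ring of gauge invariant functions on the closure of the set of $A$-modules of dimension $(N,\ldots,N)$ on which the unit cycles act by a nonzero scalar $\sigma$. For $N=1$ on a torus, this is the cycle algebra of \cite{B2}.

\begin{Lemma}\label{spectrum}
Nondegenerate dimer quivers $Q,Q'$ have the same vacuum geometry if and only if $\ell_r=\ell_{r'}$ for some integer weightings $r$ of $Q$ and $r'$ of $Q'$.
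\end{Lemma}

\begin{proof}
The algebra $S_N$ is generated by $\sigma$ and the elements $\sigma^{\ell_r(\gamma)}\tr_\gamma$. It thus suffices to show that if $\sigma^m\tr_\gamma$ lies in $S_N$ for all $N$, then $m\geq\ell_r(\gamma)$.

The ring $\mathcal{O}_N[\sigma^{\pm1}]$ is graded by $\mathbb{Z}\times H_1(\Sigma,\mathbb{Z})$. Since $Q$ has a positive weighting, only finitely many monomials in the generators have any given degree, and this set of monomials does not depend on $N$. It therefore suffices to show that finitely many distinct monomials in $\tr_{\gamma_1},\ldots,\tr_{\gamma_s}$ are linearly independent for some $N$, where the $\gamma_i$ are distinct nontrivial conjugacy classes.

Surface groups are conjugacy separable \cite{St}, so $1,\gamma_1,\ldots,\gamma_s$ remain pairwise nonconjugate in some finite quotient. The virtual characters of degree zero of this quotient take a Zariski dense set of values at $(\gamma_1,\ldots,\gamma_s)$. Finitely many of them therefore detect the independence. Adding one large multiple of the regular character makes them characters of a common degree $N$, without changing these values.
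\end{proof}

\begin{Definition}
Two dimer quivers are \textit{mutation equivalent} if their dual graphs are related by isotopy of $\Sigma$ and by the following local moves and their inverses.
\begin{itemize}
\item[(M1)] Split a node into two nodes of the same color, joined through a new bivalent node. In $Q$, this inserts a unit cycle of length $2$.
\item[(M2)] Given nodes $B_1,\ldots,B_4$ of one color around a disc, replace two trivalent nodes joined to $B_1,B_2,B_3$ and $B_3,B_4,B_1$ by two trivalent nodes joined to $B_4,B_1,B_2$ and $B_2,B_3,B_4$.
\end{itemize}
\end{Definition}

Move (M1) replaces a unit cycle $pq$ by unit cycles $ap$, $ab$, $bq$. It does not change $A$, since the new relations give $b=p$ and $a=q$. Move (M2) is quiver mutation at the vertex inside the disc, followed by the removal of two unit cycles of length $2$.

If $Q$ is nondegenerate, then any unit cycle $ab$ of length $2$ can be removed. Indeed, by Lemma \ref{weights}.1, a second face containing both $a$ and $b$ would contain no other arrow, and $\Sigma$ would be a sphere. A positive weighting restricts to the new quiver, so it is again nondegenerate.

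\begin{Lemma}\label{mutation invariance}
If $Q,Q'$ are mutation equivalent, then for each (integer) weighting $r$ of $Q$ there is an (integer) weighting $r'$ of $Q'$ with $\ell_{r'}=\ell_r$.
\end{Lemma}

\begin{proof}
For (M1), set $r'(b)=r(p)$ and $r'(a)=r(q)$. Quiver mutation at a vertex with incoming arrows $a_1,a_2$ and outgoing arrows $b_1,b_2$ replaces these by $a_i^*$, $b_j^*$, and $[b_ja_i]$. Give them weights $1-r(a_i)$, $-r(b_j)$, and $r(b_ja_i)$. The path $a_i^*b_j^*$ then has the weight and homotopy class of the path that completes $b_ja_i$ to a unit cycle of $Q$. In both cases, each cycle of one quiver yields a cycle of the other with the same weight and class.
\end{proof}

\begin{Definition}
Delete a set of edges from the dual graph of $Q$, and then discard the components that consist of a single edge. If what remains is the dual graph of a dimer quiver $Q'$ on $\Sigma$, we call $Q'$ a \textit{contraction} of $Q$. A \textit{cyclic contraction} is a sequence of contractions and removals of unit cycles of length $2$, through nondegenerate quivers, that preserves the vacuum geometry.
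\end{Definition}

A contraction sends each vertex to the face of the new dual graph that contains it. It induces a linear map $\psi:A\to A'$ that respects concatenation, sends deleted arrows to vertices, and sends discarded arrows to unit cycles.\footnote{The contractions of \cite{B2} have no discarded arrows. Allowing them lets us contract two arrows that are equal in $A$.}

\subsection{Strand diagrams and toric diagrams}

\begin{Definition} \

$\bullet$ A \textit{diagram} $F$ is a finite nonempty family of oriented closed curves immersed in $\Sigma$ in general position, together with an integer \textit{level} for each complementary region. The level increases by $1$ across each curve, from right to left. A region is \textit{coherent} if its boundary is an oriented cycle.

$\bullet$ The lifts of the curves to $\HH$ are \textit{strands}. We call $F$ \textit{consistent} if every strand is an embedded line, and any two common points of two distinct strands occur in opposite orders along them.
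\end{Definition}

The four quadrants at a crossing have levels $m,m+1,m+2,m+1$. Consequently the closure of a coherent region is embedded, and regions of the lowest level are coherent and have disjoint closures.

Dimer quivers correspond to diagrams with levels in $\{-1,0,1\}$ whose regions are discs with at least two corners. The vertices are the regions of level $0$. The arrows are the crossings, each directed along its two strands. The counterclockwise and clockwise faces are the regions of level $1$ and $-1$, and the curves are the zigzag paths. We call $Q$ \textit{consistent} if its diagram is.

Bocklandt proved that a dimer quiver on $\Sigma$ whose unit cycles have length at least $3$ is cancellative if and only if the two forward zigzag rays from each arrow of $Q^+$ never meet again \cite{Bo}. This condition is consistency, since a closed or self-crossing strand also violates it. By removing unit cycles of length $2$, we obtain:
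\begin{equation}\label{bock}
\text{a nondegenerate dimer quiver is cancellative if and only if it is consistent.}
\end{equation}

A strand $Z$ of a consistent diagram stays within bounded distance of an oriented geodesic, its \textit{axis}. The axis runs from the \textit{source} $Z^-$ to the \textit{target} $Z^+$ in $\partial\HH$. The axes, with multiplicity, project to a multiset $\Gamma$ of closed geodesics. We say $\Gamma$ is \textit{filling} if every closed geodesic crosses it transversely.

\begin{Lemma}\label{strands}
Let $F$ be a consistent diagram.
\begin{enumerate}
\item Distinct strands with the same source are disjoint, and $\Gamma$ consists of primitive geodesics.
\item If $\Gamma$ is filling, then every region of $F$ is a disc.
\item Let $f\subset\HH$ be a lift of a coherent disc region. Then $f$ has at least two sides, its sides lie on distinct strands, and the sources of these strands are distinct and in the same cyclic order as the sides.
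\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Two such strands are preserved by a common translation. A common point and its translate would occur in the same order on both. Thus the finitely many strands with a given oriented axis are linearly ordered from left to right. The stabilizer of the axis preserves this order, and so preserves each strand.

(2) A noncontractible loop in a region would have intersection number zero with $\Gamma$. A contractible loop in a region cannot surround a curve of $F$, since no strand is closed.

(3) A region with fewer than two sides would give a closed or self-crossing strand. Let $c_i$ be the initial corner of the $i$th side, and let $\rho_i$ be the closed ray that follows its strand backwards from $c_i$. Consecutive rays $\rho_i,\rho_{i+1}$ are disjoint, because a common point would precede $c_{i+1}$ on both strands.

We claim that all the rays are disjoint. Otherwise there is a disc outside $f$ that is bounded by an arc of $\partial f$ from some $c_i$ to some $c_j\neq c_i$, and by segments of $\rho_i$ and $\rho_j$, one of which may be trivial. Choose such a disc whose arc has the fewest sides. The arc contains a third corner $c_l$. The ray $\rho_l$ enters the disc and must leave it, so it cuts off a disc of the same kind with a shorter arc. This is a contradiction.

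Hence the strands are distinct, and their sources are weakly cyclically ordered. Consecutive strands cross, so their sources differ by (1).
\end{proof}

\begin{Definition}
A \textit{toric diagram} on $\Sigma$ is a filling multicurve $\Gamma$ together with a level function $w$.
\end{Definition}

For a strand $Z$, let $\lambda_Z$ and $\lambda_Z^*$ be the indicator functions of the left side of $Z$ and of its axis. The levels of a consistent diagram induce a level function for $\Gamma$,
\begin{equation}\label{w}
w(o):=\operatorname{level}(y)+\sum_Z\big(\lambda^*_Z(o)-\lambda_Z(y)\big).
\end{equation}
The sum is finite. The right side does not depend on the point $y\in\HH$, and hence $w$ is $\Pi$-invariant. If $\Gamma$ is filling, we call $(\Gamma,w)$ \textit{the toric diagram of} $F$.

\section{Proof of main theorem}

\subsection{Dimer quivers with a given toric diagram}

Fix a toric diagram $(\Gamma,w)$. We consider two local moves on diagrams. A \textit{bigon move} pushes two oppositely directed arcs across each other to create a coherent bigon, or undoes this. A \textit{triangle move} pushes one side of a coherent triangular region across the opposite corner. A bigon created across a region of level $m$ has level $m\pm2$, and a triangle move changes the level of the triangle by $3$. Neither move changes (\ref{w}).

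\begin{Lemma}\label{moves}
Consistency is preserved by pushing a side of any triangular region across the opposite corner, by removing a bigon, and by a bigon move between two arcs that lie on distinct strands.
\end{Lemma}

\begin{proof}
Only the last claim needs proof. We may perform the lifts of the move one at a time, and consider only the two strands $Z,Z'$ involved. The move is made along an arc $\delta$ from $u\in Z$ to $u'\in Z'$, which is attached, say, to the left side of both. We must show that no old crossing follows both $u$ and $u'$. The case of a crossing that precedes both is symmetric.

Suppose otherwise, and let $x$ be the first such crossing on $Z$. Then $\delta$, $Z[u,x]$, and $Z'[u',x]$ bound a disc. This disc lies to the right of one of the two segments, say $Z'[u',x]$. Since $\delta$ is attached on the left, the backward ray of $Z'$ from $u'$ enters the disc. It can leave only through a point $y$ of $Z[u,x]$. But then $y$ precedes $x$ on both strands, contrary to consistency.
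\end{proof}

Call a coherent region of level $m$ a \textit{pit} if its neighbors have level $m+1$, and a \textit{peak} otherwise. We \textit{resolve} a pit with sides $s_1,\ldots,s_k$ as follows. If $k=2$, remove it. If $k\geq3$, choose a triangulation of the abstract polygon with vertices $s_1,\ldots,s_k$, and make a bigon move across the pit along each diagonal. This divides the pit into $k-2$ coherent triangles. Now apply a triangle move to each of them. By Lemmas \ref{strands}.3 and \ref{moves}, all the diagrams that arise are consistent. Peaks are resolved in the same way.

Near the old pit, only the levels $m+1$, $m+2$, $m+3$ remain. Regard the regions of levels $m+1$ and $m+3$ there as nodes, and the crossings as edges. There is a node $B_i$ for the region beyond each side $s_i$. There is also a trivalent node for each triangle, joined to the $B_i$ at its three vertices.

A \textit{square move} exchanges, within a disc, the two resolutions of a four-sided pit or peak. In terms of nodes and edges, it is (M2). The resolved picture has a square region at its center. If this square has level $c$, then the square move is a composition of bigon and triangle moves that passes through level $c-2$ for a pit, and through level $c+2$ for a peak.

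Let $\mathcal{G}[m,M]$ be the set of consistent diagrams with toric diagram $(\Gamma,w)$ and with all levels in $[m,M]$. Call two of them \textit{equivalent} if they are joined within $\mathcal{G}[m,M]$ by isotopy and by bigon, triangle, and square moves. A triangle move involves four levels. Thus, by Lemma \ref{strands}, $\mathcal{G}[-1,1]$ is the set of consistent dimer quivers with toric diagram $(\Gamma,w)$, and equivalent elements of it are mutation equivalent.

\begin{Lemma}\label{square}
If $M\geq m+3$, then each square move in $\mathcal{G}[m,M]$ is a composition of bigon and triangle moves in $\mathcal{G}[m,M]$.
\end{Lemma}

\begin{proof}
At least one of $c-2$ and $c+2$ lies in $[m,M]$. It therefore suffices to express a square move of either kind by bigon moves and a square move of the other kind, using only the levels $c-1,c,c+1$.

Let $W$ and $W'$ be the nodes joined to $B_1,B_2,B_3$ and $B_3,B_4,B_1$. For $i=1,3$, split from $B_i$ a trivalent node that carries its edges to $W$ and $W'$, and call the new bivalent node $V_i$. Apply a square move to the two new trivalent nodes. This makes $W$ and $W'$ bivalent, and we remove them. Now $V_1$ is joined to $B_4,B_1,B_2$, and $V_3$ is joined to $B_2,B_3,B_4$, as required.

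It remains to check that the two splittings preserve consistency. Each is a bigon move between the strands through two opposite sides $s,s'$ of the square. The sides of the square alternate in direction, so one of the other two sides runs from $s$ to $s'$, and the other from $s'$ to $s$. If $s$ and $s'$ lay on one strand, this strand would meet one of those sides twice in the same order. Hence Lemma \ref{moves} applies.
\end{proof}

\begin{Proposition}\label{flatten}
If $M\geq m+3$, then the inclusions of $\mathcal{G}[m+1,M]$ and $\mathcal{G}[m,M-1]$ into $\mathcal{G}[m,M]$ induce bijections on equivalence classes.
\end{Proposition}

\begin{proof}
By symmetry, we treat the first inclusion. Let $F\in\mathcal{G}[m,M]$. Its regions of level $m$ are pits with disjoint closures. Resolving all of them gives a diagram $\Phi(F)\in\mathcal{G}[m+1,M]$ that is equivalent to $F$ in $\mathcal{G}[m,M]$. If $F$ has no region of level $m$, then $\Phi(F)=F$. It thus suffices to show that the class of $\Phi(F)$ in $\mathcal{G}[m+1,M]$ depends only on the class of $F$.

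(i) We first claim that this class does not depend on the chosen triangulations. Any two triangulations of a polygon are related by flips. If we first make the bigon moves along the diagonals that a flip leaves unchanged, then the quadrilateral of the flip becomes a four-sided pit. Hence a flip changes $\Phi(F)$ by a square move.

(ii) Now let $F'$ differ from $F$ by one move. By Lemma \ref{square}, we may assume that it is a bigon or triangle move. If level $m$ does not appear in its local picture, then it is supported away from the pits of level $m$, and so it commutes with $\Phi$. Three cases remain.

If the move removes a bigon of level $m$, then it is the resolution of that pit, and $\Phi(F')=\Phi(F)$. The same holds for a triangle move on a triangle of level $m$.

Finally, suppose $F'$ is obtained by a bigon move across a pit of level $m$, between sides $s_i$ and $s_j$. Then $i\neq j$, since $F'$ is consistent. If these sides are not adjacent, choose a triangulation that contains the diagonal $s_is_j$. If they are adjacent, then the move cuts off a bigon of level $m$, and removing this bigon returns $F$ up to isotopy. In either case, $\Phi(F')=\Phi(F)$ for suitable triangulations.
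\end{proof}

Let $\mathcal{U}$ be the set of families of curves obtained by replacing each member of $\Gamma$ with the normal graph of a sufficiently $C^1$-small function, where the functions for the copies of one oriented geodesic are strictly ordered. In terms of these functions, $\mathcal{U}$ is convex. For a generic member of $\mathcal{U}$, strands with the same oriented axis are disjoint, strands with opposite axes meet in opposite orders, and all other pairs cross at most once. A generic member is therefore a consistent diagram, and it has a unique choice of levels that induces $w$.

\begin{Lemma}\label{flow}
Any two consistent diagrams with toric diagram $(\Gamma,w)$ are joined by isotopy and by bigon and triangle moves, through consistent diagrams.
\end{Lemma}

\begin{proof}
(i) Call a regular homotopy \textit{safe} if the strands stay embedded and no two are ever tangent with the same direction. This is a $C^1$-open condition. After a perturbation, a safe homotopy consists of bigon moves between distinct strands and passages through triple points. By Lemma \ref{moves}, it preserves consistency.

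A passage at a non-coherent triangle is a composition of our moves. Indeed, two sides $s_1,s_3$ of such a triangle run the same way around it. Make a bigon move between their strands just beyond the third side $s_2$. This creates a coherent triangle on the far side of $s_2$. Apply a triangle move to it. The original triangle has now become a bigon, which we remove.

Straight paths in $\mathcal{U}$ are safe. It thus suffices to join a given consistent diagram to $\mathcal{U}$ by a safe homotopy.

(ii) Apply the curve shortening flow. Each curve lifts to an embedded noncontractible curve in an annulus $\HH/\langle\gamma\rangle$. By Grayson's theorem \cite{Gr}, its flow exists for all time, stays embedded, and converges smoothly to the closed geodesic of the annulus. Strands with the same oriented axis start disjoint by Lemma \ref{strands}.1, and stay so by the maximum principle. Hence the flow reaches $\mathcal{U}$.

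We claim that the flow is safe. Otherwise let $t_0>0$ be the first time at which two strands are tangent with the same direction. They are real analytic and have different oriented axes, so the point of tangency is an isolated common point. Locally they are graphs, and their difference solves a linear parabolic equation. By the Sturm theorem \cite{A1}, the number of its zeros in a small interval drops across $t_0$, and the zeros are simple at all other nearby times. The parity of this number is unchanged.

Therefore, shortly before $t_0$, the two strands have two transverse crossings in the same order. These survive a small perturbation, contrary to (i).
\end{proof}

\begin{Theorem}\label{classification}
Every toric diagram $(\Gamma,w)$ is the toric diagram of a consistent dimer quiver $Q$, which is unique up to mutation. The quiver $Q$ is cancellative, and
\begin{equation}\label{euler}
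\#\{\text{counterclockwise faces}\}-\#\{\text{clockwise faces}\}=-\frac1{2\pi}\int_\Sigma w\,dA.
\end{equation}
\end{Theorem}

\begin{proof}
A generic member of $\mathcal{U}$ lies in some $\mathcal{G}[m,M]$ with $m\leq-1$ and $M\geq1$. Hence $\mathcal{G}[-1,1]$ is nonempty, by repeated use of Proposition \ref{flatten}. Two elements of $\mathcal{G}[-1,1]$ are equivalent in some $\mathcal{G}[m,M]$, by Lemma \ref{flow}. They are therefore equivalent in $\mathcal{G}[-1,1]$, again by Proposition \ref{flatten}.

By Lemmas \ref{strands} and \ref{moves}, we can remove all unit cycles of length $2$ from $Q$. Thus $Q$ is cancellative, by Bocklandt's theorem.

Define the level of a crossing to be the mean level of its quadrants. Let $e$ be the sum of the levels of the regions minus the sum of the levels of the crossings. This integer is unchanged by bigon and triangle moves, and for $Q$ it is the left side of (\ref{euler}). Applying the Gauss-Bonnet formula to each region of a diagram $F$ gives
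$$2\pi e=-\int_\Sigma\operatorname{level}\,dA+\int_F\kappa,$$
where $\kappa$ is the geodesic curvature. Now let $F\in\mathcal{U}$ converge smoothly to $\Gamma$.
\end{proof}

\subsection{Cyclic contractions}

In this subsection, $Q$ is nondegenerate and $r$ is a positive weighting. Let $d(x,y)$ be the least weight of a path from $x$ to $y$ in $Q^+$. For a vertex $z$ and an arrow $a$, set
$$\delta_z(a):=r(a)+d(\hd(a),z)-d(\tl(a),z).$$
This is a nonnegative integer by (\ref{integer}), and its sum over a unit cycle is $1$. Hence $D_z:=\{a\ |\ \delta_z(a)=1\}$ is a perfect matching of $Q^+$. Set
$$U_a:=\{z\ |\ a\in D_z\}.$$
As $a$ runs over the arrows of a face, the sets $U_a$ partition the vertices.

We have $\tl(a)\in U_a$, so in particular the faces of $Q^+$ are embedded. If $z\in U_a$, and $y$ lies on a shortest path from $\tl(a)$ to $z$, then $\delta_y(a)\geq\delta_z(a)$ by the triangle inequality. Thus $y\in U_a$, and $U_a$ is connected. We call $a$ \textit{essential} if $U_a$ is infinite.

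Let $\ldots,a_0,a_1,\ldots$ be the successive arrows of a strand $Z$. Let $q_i$ be the path for which $q_ia_{i+1}a_i$ is the unit cycle that $Z$ follows from $a_i$ to $a_{i+1}$. The $q_i$ with $i$ even concatenate to a path, as do those with $i$ odd. These are the two \textit{side paths} of $Z$, and they run against $Z$.

Of the two strands through an arrow $a$, let $R_a$ be the one that passes from the left of $a$ to its right, and let $L_a$ be the other. If $a'$ follows $a$ in a face, then
\begin{equation}\label{LR}
L_a=R_{a'}\ \text{ if the face is counterclockwise},\qquad R_a=L_{a'}\ \text{ if it is clockwise}.
\end{equation}

\begin{Lemma}\label{essential}
If every unit cycle has length at least $3$ and every arrow is essential, then $Q$ is consistent.
\end{Lemma}

\begin{proof}
A failure of consistency involves finitely many arrows. Choose a closed disc $\Delta$, made of faces, whose interior contains all the faces adjacent to these arrows. In this proof, $D_z$ and $U_a$ are defined using only paths in $\Delta$. They retain the properties above.

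(i) Set $J_a:=U_a\cap\partial\Delta$. This set is nonempty. Indeed, since $a$ is essential, there is a vertex $z$ outside $\Delta$ with $\delta_z(a)=1$ in $Q^+$. A shortest path from $\tl(a)$ to $z$ first meets $\partial\Delta$ at a vertex of $J_a$.

The set $U_a$ is connected. So is its complement, which is the union of the $U_{a'}$ over the other arrows $a'$ of a face containing $a$. By planarity, $J_a$ is a cyclic interval. Moreover, the intervals of the arrows of a face partition the vertices of $\partial\Delta$, in the cyclic order of the face.

Assign to $R_a$ the edge of $\partial\Delta$ just before $J_a$ in counterclockwise order, and to $L_a$ the edge just after it. These edges are distinct. By (\ref{LR}), the assigned edge is constant along a strand. Consequently no strand crosses itself.

(ii) Let $z,z'$ be the endpoints of the edge assigned to a strand $Z$. The arrows of $Z$ lie alternately in $D_z$ and $D_{z'}$, so its side paths avoid both matchings. A closed strand would thus have a closed nontrivial side path of weight zero, which is impossible.

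(iii) Finally, suppose distinct strands $Z,Z'$ have arrows $a_0=a_0'$ and $a_i=a_j'$, with $i,j>0$. Along a strand the types $L$ and $R$ alternate, and the two strands through an arrow have opposite types. Hence $i\equiv j$ modulo $2$.

We therefore obtain side paths $p=q_0q_2\cdots$ and $p'=q_0'q_2'\cdots$ with the same endpoints. Both end at $\tl(a_0)$. Both start at $\tl(a_i)$ if $i$ is even, and at $\hd(a_i)$ if $i$ is odd. Each avoids a perfect matching, so $r(p)=r(p')$. Since $p$ avoids $D_z\cup D_{z'}$, so does $p'$, by (\ref{integer}). But the last arrow of $q_0'$ is $a_{-1}$, which lies in $D_z\cup D_{z'}$.
\end{proof}

\begin{Lemma}\label{contract}
Deleting all inessential arrows from the dual graph defines a contraction of $Q$. The resulting quiver $Q'$ is nondegenerate and has the same vacuum geometry as $Q$.
\end{Lemma}

\begin{proof}
Let $\mathcal{H}$ be the set of pointwise limits of matchings $D_z$ as $z$ tends to infinity. It is $\Pi$-invariant, and the essential arrows are those that lie in some $D\in\mathcal{H}$. For each $D\in\mathcal{H}$, limits of shortest paths give, from every vertex, a path to infinity that avoids $D$.

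Let $\gamma\neq1$. Letting $z$ move along the lift in Lemma \ref{weights}.2, we obtain some $D\in\mathcal{H}$ that this lift avoids. For this $D$ and any vertex $x$,
\begin{equation}\label{calibrate}
b_D(x,\gamma^kx)=k\,\ell_r(\gamma)+O(1)\qquad(k\in\mathbb{Z}).
\end{equation}

(i) Let $G^+$ be the subgraph of the dual graph of $Q^+$ formed by the essential arrows. We claim that each finite component of $G^+$ is a single edge. Otherwise two matchings $D,D'\in\mathcal{H}$ differ on it, and their symmetric difference contains a simple closed curve. The arrows of $D$ cross this curve in one direction, and those of $D'$ in the other. One of the two matchings thus contains every arrow that leaves the enclosed disc. But a path to infinity avoids it, a contradiction.

Let $G'\subset\Sigma$ be the image of the infinite components of $G^+$. It has no univalent nodes, since the edge at such a node would lie in every $D\in\mathcal{H}$, and so would be a component. On the arrows outside $G'$, all $n_D$ with $D\in\mathcal{H}$ agree with a single $\Pi$-invariant function $\nu$.

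(ii) We claim that the faces of $G'$ are discs. Their lifts are simply connected, because the lift of $G'$ has no finite component. Suppose a lifted face is preserved by some $\gamma\neq1$. Then a walk $p$ from a vertex $x$ to $\gamma x$ uses only arrows outside $G'$. Hence
$$b_D(x,\gamma^kx)=k\big(r(p)-\nu(p)\big)\qquad\text{for all }D\in\mathcal{H},\ k\in\mathbb{Z}.$$
Applying (\ref{calibrate}) to $\gamma$ and to $\gamma^{-1}$ gives $\ell_r(\gamma)+\ell_r(\gamma^{-1})=0$, contrary to $r>0$. Therefore $G'$ is the dual graph of a dimer quiver $Q'$.

(iii) Now let $r$ be any weighting of $Q$. By (ii) and (\ref{integer}), $r-\nu$ vanishes on closed walks of arrows outside $G'$. After adding a coboundary, which is integral if $r$ is, we have $r=\nu$ on these arrows. The restriction $r'$ of $r$ is then a weighting of $Q'$.

The map $\psi$ preserves weights and homotopy classes, so $\ell_{r'}\leq\ell_r$. On the other hand, each $D\in\mathcal{H}$ restricts to a perfect matching of $Q'^+$, with $b_D(\psi(x),\psi(y))=b_D(x,y)$. Applying (\ref{calibrate}) to the powers of a cycle of $Q'$ gives $\ell_{r'}\geq\ell_r$.

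Finally, start from a positive $r$. Noncontractible cycles of $Q'$ have positive weight, since $\ell_{r'}=\ell_r$. A nontrivial cycle $p$ in $Q'^+$ has weight $n_D(p)$ for every $D\in\mathcal{H}$, and some such $D$ meets $p$. The claim now follows from Lemmas \ref{weights}.1 and \ref{spectrum}.
\end{proof}

\begin{Theorem}\label{contraction}
Every nondegenerate dimer quiver on $\Sigma$ admits a cyclic contraction to a nondegenerate cancellative dimer quiver.
\end{Theorem}

\begin{proof}
Remove unit cycles of length $2$, and apply Lemma \ref{contract}, for as long as either step decreases the number of arrows. The final quiver is consistent by Lemma \ref{essential}, and so cancellative by (\ref{bock}).
\end{proof}

\subsection{The vacuum geometry of a toric diagram}

In this subsection, $Q$ is consistent and $r$ is a weighting. For an arrow $a$ of $Q^+$, let $K_a$ be the counterclockwise half-open arc $[R_a^-,L_a^-)$ of $\partial\HH$. By (\ref{LR}) and Lemma \ref{strands}.3, the arcs of the arrows of a face partition $\partial\HH$. Hence each $\xi\in\partial\HH$ defines a perfect matching
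$$D_\xi:=\{a\ |\ \xi\in K_a\}.$$

Write $b_\xi:=b_{D_\xi}$, so that $b_{\gamma\xi}(\gamma x,\gamma y)=b_\xi(x,y)$. Along an arrow $a$, the function $\lambda_{R_a}$ increases by $1$, the function $\lambda_{L_a}$ decreases by $1$, and all other $\lambda_Z$ are unchanged. Therefore
\begin{equation}\label{crofton}
b_\xi(x,y)-b_{\xi'}(x,y)=\sum_{Z^-\in(\xi,\xi']}\big(\lambda_Z(y)-\lambda_Z(x)\big).
\end{equation}
For $\gamma\neq1$, set $b(\gamma):=b_{\gamma^+}(x,\gamma x)$. This does not depend on $x$, and so $\ell_r(\gamma)\geq b(\gamma)$.

\begin{Proposition}\label{length}
Suppose $Q$ is nondegenerate and consistent, and its unit cycles have length at least $3$. Then $\ell_r(\gamma)=b(\gamma)$ for all $\gamma\neq1$, and $\Gamma$ is filling.
\end{Proposition}

\begin{proof}
Set $\xi:=\gamma^+$. It suffices to find a $\gamma$-periodic path that avoids $D_\xi$ and projects to a cycle of class $\gamma$. We may assume $r>0$.

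(i) Suppose $\xi=Z^-$ for a strand $Z$. Then $\gamma$ preserves $Z$, by Lemma \ref{strands}.1. The matching $D_\xi$ contains every second arrow of $Z$, so either side path of $Z$ will do.

(ii) We claim that, for every arrow $a$, the set $U_a$ contains paths from $\tl(a)$ that converge to each endpoint of $K_a$. Let $Z$ be a strand through $a=a_0$. The path $q_{-2k}\cdots q_{-2}q_0a_1$ avoids $D_\zeta$ for every $\zeta\in K_a$ sufficiently near $Z^-$, because $D_\zeta$ then contains $a_0,a_{-2},\ldots,a_{-2k}$. Hence this path is shortest. It starts at $\hd(a)$, and reaches $\tl(a)$ with weight $1-r(a)$. Its later vertices therefore lie in $U_a$, and they converge to $Z^-$ as $k\to\infty$.

(iii) Suppose $\xi$ is not a source. Let $p$ be the $\gamma$-periodic lift in Lemma \ref{weights}.2, and assume that an arrow $a$ of $p$ lies in $D_\xi$. The later vertices of $p$ are not in $U_a$. So infinitely many of them lie in $U_{a'}$, for some other arrow $a'$ of a face containing $a$.

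This face has at least three arrows, so $K_{a'}$ has an endpoint $\zeta$ outside the closure of $K_a$. By (ii), the connected set $U_{a'}$ accumulates at both $\xi$ and $\zeta$. But the two paths in $U_a$ given by (ii) separate $\xi$ from $\zeta$. This contradicts $U_a\cap U_{a'}=\emptyset$.

(iv) By (\ref{crofton}), the number $b(\gamma)+b(\gamma^{-1})$ is the sum of $\lambda_Z(\gamma x)-\lambda_Z(x)$ over the strands with source in $(\gamma^+,\gamma^-]$. Over the $\langle\gamma\rangle$-orbit of a strand, this sum telescopes, and it vanishes unless the axis of the strand crosses the axis of $\gamma$. Since $\ell_r(\gamma)+\ell_r(\gamma^{-1})>0$, the multicurve $\Gamma$ is filling.
\end{proof}

Every nondegenerate cancellative dimer quiver thus has a toric diagram. Since the quiver has a perfect matching, (\ref{euler}) gives
\begin{equation}\label{mean}
\int_\Sigma w\,dA=0.
\end{equation}
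In particular, $w$ is determined by $\Gamma$. Solving the Poisson equation shows that $-w\,dA$ has a continuous primitive.

\begin{Lemma}\label{formula}
Let $Q$ be consistent with toric diagram $(\Gamma,w)$, and let $\eta$ be a continuous $1$-form on $\Sigma$ with $d\eta=-w\,dA$. Then there is a homomorphism $c:\Pi\to\mathbb{R}$ such that
$$2\pi\,b(\gamma)=\Theta_\Gamma(\gamma)+\int_\gamma\eta+c(\gamma)\qquad\text{for all }\gamma\neq1.$$
\end{Lemma}

\begin{proof}
For $\xi,\zeta\in\partial\HH$, let $\vartheta(\xi,\zeta):\HH\to(0,2\pi]$ be the counterclockwise angle from the direction of $\xi$ to the direction of $\zeta$. Let $\omega_\xi$ be the $1$-form that measures the rotation of the direction of $\xi$ against parallel transport. Then $d\omega_\xi=dA$ and $d\vartheta(\xi,\zeta)=\omega_\zeta-\omega_\xi$. Moreover, $\omega_\xi$ restricts to zero on geodesics ending at $\xi$.

(i) Consider the current
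$$\Omega_\xi:=\sum_Z\big(\pi-\vartheta(\xi,Z^-)\big)\,d\lambda_Z^*+w\,\omega_\xi+\eta.$$
Since $\sum_Zd\lambda^*_Z=dw$ and $\omega_{Z^-}\wedge d\lambda_Z^*=0$, we have
$$d\Omega_\xi=\omega_\xi\wedge dw+dw\wedge\omega_\xi+w\,dA+d\eta=0.$$
Its integral along a path transverse to the axes therefore depends only on the endpoints.

Fix a point $o$ on no axis. The integral of $\Omega_{\gamma^+}$ from $o$ to $\gamma o$ does not depend on $o$. We may compute it along the axis of $\gamma$, or as a limit over equidistant curves if that axis lies over $\Gamma$. There $\omega_{\gamma^+}$ vanishes, and each crossing contributes the angle between the oriented tangents. Hence
\begin{equation}\label{period}
\int_o^{\gamma o}\Omega_{\gamma^+}=\Theta_\Gamma(\gamma)+\int_\gamma\eta.
\end{equation}

(ii) Fix a vertex $x$, and set
\begin{align*}
\Psi_\xi(x,o)&:=\sum_Z\big(\lambda_Z(x)-\lambda_Z^*(o)\big)\big(\pi-\vartheta(\xi,Z^-)(o)\big),\\
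c_\xi(\gamma)&:=2\pi\,b_\xi(x,\gamma x)-\int_o^{\gamma o}\Omega_\xi-\Psi_\xi(\gamma x,\gamma o)+\Psi_\xi(x,o).
\end{align*}
We claim that $c_\xi$ does not depend on $\xi$. Let $\xi'\neq\xi$, and put $J:=(\xi,\xi']$ and $\phi:=\vartheta(\xi,\xi')$. Then
$$\vartheta(\xi,\zeta)-\vartheta(\xi',\zeta)=\phi-2\pi\,1_J(\zeta).$$
Using (\ref{w}), we obtain
\begin{align*}
\Omega_\xi-\Omega_{\xi'}&=2\pi\sum_{Z^-\in J}d\lambda^*_Z-d(w\phi),\\
(\Psi_\xi-\Psi_{\xi'})(x,o)&=2\pi\sum_{Z^-\in J}\big(\lambda_Z(x)-\lambda^*_Z(o)\big)+w(o)\phi(o).
\end{align*}
Together with (\ref{crofton}), these identities give $c_\xi=c_{\xi'}$.

By equivariance, $c_\xi(\gamma\gamma')=c_\xi(\gamma)+c_{\gamma^{-1}\xi}(\gamma')$. Thus $c:=c_\xi$ is a homomorphism. For $\xi=\gamma^+$ the two terms involving $\Psi$ cancel, and the lemma follows from (\ref{period}).
\end{proof}

\begin{Theorem}\label{which}
A multicurve $\Gamma$ comes from a nondegenerate cancellative dimer quiver $Q$ if and only if it is positive. In this case, for each weighting $r$ of $Q$, there is a continuous primitive $\eta$ of $-w\,dA$ such that
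$$2\pi\,\ell_r(\gamma)=\Theta_\Gamma(\gamma)+\int_\gamma\eta\qquad\text{for all }\gamma\neq1.$$
\end{Theorem}

\begin{proof}
(i) Let $Q$ be nondegenerate and cancellative. By Lemma \ref{mutation invariance}, we may remove its unit cycles of length $2$. The formula then follows from Proposition \ref{length} and Lemma \ref{formula}, after adding to $\eta$ a closed form with periods $c$. Taking $r>0$ shows that $\Gamma$ is positive.

(ii) Conversely, suppose (\ref{positive}) holds. Adding the inequalities for $\gamma$ and $\gamma^{-1}$ shows that $\Gamma$ is filling. Let $Q$ be the consistent quiver given by Theorem \ref{classification}. By (\ref{euler}), its connected dual graph has equally many nodes of each color. Hence $Q$ has a weighting $r$, which can be found on a spanning tree. After adding a cocycle to $r$, we have $c=0$ in Lemma \ref{formula}.

A cycle of class $\gamma\neq1$ then has weight at least $b(\gamma)>0$. A nontrivial cycle $p$ in $Q^+$ has weight $n_{D_\xi}(p)$ for every $\xi$, and some $D_\xi$ meets $p$. Therefore $Q$ is nondegenerate, by Lemma \ref{weights}.1.
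\end{proof}

\begin{Theorem}\label{torelli}
For nondegenerate cancellative dimer quivers $Q,Q'$ on $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $Q$ and $Q'$ have the same vacuum geometry.
\item $Q$ and $Q'$ have the same multicurve.
\item $Q$ and $Q'$ are mutation equivalent.
\end{enumerate}
In particular, the cancellative quiver in Theorem \ref{contraction} is unique up to mutation.
\end{Theorem}

\begin{proof}
By (\ref{mean}) and Theorem \ref{classification}, (2) implies (3). By Lemmas \ref{spectrum} and \ref{mutation invariance}, (3) implies (1). To prove that (1) implies (2), we recover $\Gamma$ from $\ell:=\ell_r$. We may remove unit cycles of length $2$, so that $\ell=b$ by Proposition \ref{length}.

Choose $\alpha,\beta\in\Pi$ whose four fixed points are distinct and are not endpoints of strands. Assume that the counterclockwise arc $J:=[\alpha^+,\beta^+]$ is disjoint from a closed arc $J'$ with endpoints $\alpha^-,\beta^-$. Set
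$$\xi_n:=(\alpha^n\beta^n)^+,\qquad \xi_n':=\alpha^{-n}\xi_n=(\beta^n\alpha^n)^+.$$
Then $\xi_n\to\alpha^+$ and $\xi'_n\to\beta^+$. By additivity and equivariance,
$$\ell(\alpha^n\beta^n)=b_{\xi_n'}(\alpha^{-n}x,x)+b_{\xi_n}(\beta^{-n}x,x).$$

Consider the strands that have source in a small neighborhood of $J$, and that separate $x$ from some $\alpha^{-n}x$ or $\beta^{-n}x$ with $n\geq1$. They pass within a bounded distance of $x$, so there are finitely many of them. By (\ref{crofton}), we may therefore replace $\xi_n$ by $\alpha^+$ and $\xi'_n$ by $\beta^+$ once $n$ is large. Applying (\ref{crofton}) again gives
$$\ell(\alpha^n)+\ell(\beta^n)-\ell(\alpha^n\beta^n)=\sum_{Z^-\in J}\big(\lambda_Z(\beta^{-n}x)-\lambda_Z(\alpha^{-n}x)\big).$$
For large $n$, the absolute value of the right side is the number of strands with source in $J$ and target in $J'$.

The pairs $(Z^-,Z^+)$ form a locally finite subset of the space of pairs of distinct boundary points. Hence every point of this space has arbitrarily small neighborhoods $J\times J'$ of the above form, for $Q$ and $Q'$ simultaneously. Thus $\ell$ determines the number of strands with any given oriented axis.
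\end{proof}

\begin{Corollary}\label{derived}
Nondegenerate cancellative dimer algebras on $\Sigma$ with the same vacuum geometry are derived equivalent.
\end{Corollary}

\begin{proof}
Each algebra is positively graded and $3$-Calabi-Yau \cite{D}, and hence quasi-isomorphic to its Ginzburg dg algebra \cite[Theorem 5.3.1]{Gi}. After a change of variables, (M1) adds a trivial quadratic summand to the potential, which does not change the dg algebra up to quasi-isomorphism. Up to (M1) and a rescaling of arrows, (M2) is premutation at a vertex without loops. This preserves the derived category of the Ginzburg dg algebra \cite[Section 7]{K}. Now apply Theorem \ref{torelli}.
\end{proof}

\begin{Example}
Take any filling collection $\Gamma_0$ of unoriented primitive closed geodesics, and let $\Gamma$ contain each of them with both orientations. Then (\ref{positive}) holds with $w=0$ and $\eta=0$. For a suitable real weighting, $\ell_r(\gamma)$ is half the geometric intersection number of $\gamma$ with $\Gamma_0$.

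A filling multicurve has finite stabilizer in the mapping class group. The orbit of $\Gamma$ under the Torelli group thus gives infinitely many mutation classes with the same cycle algebra $S_1$. So, in contrast to the torus, Theorem \ref{torelli} fails if only $N=1$ is used.
\end{Example}

\begin{Remark}
We have not classified the consistent dimer quivers whose multicurve is not filling; by Proposition \ref{length}, they are all degenerate. We also do not know whether a single value of $N$ suffices in Theorem \ref{torelli}, or whether Corollary \ref{derived} has a converse up to homeomorphisms of $\Sigma$.
\end{Remark}

\end{document}
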